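\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\title{Self-intersection of the diagonal\\ and vanishing of cup products on sphere spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By comparing two brane coproducts, Wakatsuki extended a vanishing theorem of Menichi from free loop spaces of manifolds to sphere spaces of Poincar\'e duality spaces. We give a short proof that uses no string operation. On the free loop space, multiplication by the Euler class factors through the cohomology of the path space. The case of higher odd spheres follows by a change of grading, and needs no finiteness assumption on the homotopy groups.
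\end{abstract}

\section{Introduction}

This article gives a short proof of Wakatsuki's vanishing theorem for cup products on the sphere spaces $S^kM=\Map(S^k,M)$. The proof rests on a self-intersection formula for the diagonal of $M$, which we apply to the inclusion of loops into paths.

The theorem comes from string topology, the study of operations on the homology of $LM=S^1M$ begun by Chas and Sullivan \cite{CS}. Tamanoi showed that the loop coproduct of Cohen and Godin \cite{CG} is nearly zero. He deduced that the loop product with $\chi(M)$ times the class of a point vanishes in all degrees but one \cite[Theorems B and C]{Tam}. Menichi, also by means of the coproduct, proved a cohomological statement. We write $\ev_0\colon S^kM\to M$ for evaluation at the base point.

\begin{theorem}[{\cite[Theorem 1]{Men}}]
If $M$ is a connected closed oriented manifold with orientation class $\omega$, then $\chi(M)\,\ev_0^*\omega$ annihilates $H^{>0}(LM)$.
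\end{theorem}

F\'elix and Thomas \cite{FT} carried the string operations over to Poincar\'e duality spaces and Gorenstein spaces. Building on their work, Wakatsuki \cite{Wa,Wb} defined two coproducts on sphere spaces and derived a vanishing theorem from their comparison. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $\K$ be a field and $k\ge1$. Let $M$ be a $k$-connected Poincar\'e duality space over $\K$ of dimension $m$, with orientation class $\omega$. Suppose that
\begin{itemize}
\item[\rm(1)] $k=1$, or
\item[\rm(2)] $k$ is odd and $\K$ has characteristic zero.
\end{itemize}
Then $\chi(M)\,\ev_0^*\omega\cdot\alpha=0$ for every $\alpha\in H^{>0}(S^kM)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{Wb}, where case (2) has the further hypothesis $\dim_\K\pi_*(M)\otimes\K<\infty$. The proof there needs a formula for one coproduct, the commutativity of the other, explicit Sullivan models of shriek maps, and the structure theory of elliptic spaces. None of these is used below.
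\end{remark}

Theorem \ref{thm:main} is deduced from a statement about arbitrary fibrations over $M\times M$.

\begin{theorem}\label{thm:general}
Let $M$ be a $1$-connected Poincar\'e duality space over $\K$ with orientation class $\omega$. Let
\begin{equation}\label{eq:square}
\begin{tikzcd}
D \ar[r,"j"] \ar[d,"q"'] & E \ar[d,"p"]\\
M \ar[r,"\Delta"] & M\times M
\end{tikzcd}
\end{equation}
be the pullback of a fibration $p$ along the diagonal, with $H^*(E)$ of finite type. Then $\chi(M)\,q^*\omega\cdot\alpha$ lies in the image of $j^*$ for every $\alpha\in H^*(D)$.
\end{theorem}

When $E$ is the path space $M^I$, the space $D$ is $LM$, and $H^*(E)\cong H^*(M)$ vanishes above degree $m$. This gives case (1). In case (2), the Sullivan models of $S^kM$ and $LM$ differ only in their gradings.

The ingredients have the following sources. For manifolds, Theorem \ref{thm:general} follows from the self-intersection formula $j^*j_!\alpha=\pm\chi(M)\,q^*\omega\cdot\alpha$. Menichi uses that formula for the inclusion of figure eights into loops \cite[Sections 4 and 6]{Men}. The cochain-level shriek map is due to F\'elix and Thomas \cite[Theorems 1 and 2]{FT}. Lemma \ref{lem:ext} is a variant of \cite[Lemma 1]{FT}, and its proof is one degree of the identification of an $\Ext$ module with loop homology in \cite[Section 2]{KMN}. The computation with the diagonal class is classical \cite[Section 11]{MS} and also enters \cite{Wb}. Proposition \ref{prop:shriek} is a differential graded analogue of the factorization behind Higman's ideal of a Frobenius algebra \cite{Hig}. The change of grading is familiar from Pirashvili's Hodge decomposition of higher Hochschild homology \cite{Pir}. Our contribution is to apply the self-intersection formula to $LM\subset M^I$, and to reduce case (2) to case (1).

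Cohomology and singular cochains $C^*$ have coefficients in $\K$, and $(-)^\vee$ is the graded dual. A Poincar\'e duality space of dimension $m$ is a path-connected space $M$ with finite-dimensional cohomology such that $H^m(M)=\K\omega$ and all the pairings $H^i(M)\otimes H^{m-i}(M)\to H^m(M)$ are perfect. Its Euler characteristic is $\chi(M)=\sum_i(-1)^i\dim H^i(M)$.

Section \ref{sec:ext} recalls the homological algebra we need, Section \ref{sec:shriek} constructs the shriek map, and Section \ref{sec:proofs} proves the two theorems. Section \ref{sec:even} is a supplement on even $k$ and plays no part in these proofs.

\section{Review of $\Ext$ and the Eilenberg--Moore map}\label{sec:ext}

Let $R$ be a differential graded algebra; all modules are differential graded. For right modules $N$ and $N'$, the complex $\Hom_R(N,N')$ consists of the maps with $f(xr)=f(x)r$, and its differential is $f\mapsto df-(-1)^{|f|}fd$. Its cocycles are the \emph{$R$-linear chain maps}, and we write $f\simeq g$ if $f-g$ is a coboundary. The dual of a left module $L$ is a right module by $(\xi r)(y)=\xi(ry)$, and there is an adjunction
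\begin{equation}\label{eq:adj}
\Hom_R(N,L^\vee)\cong(N\otimes_RL)^\vee .
\end{equation}
Every right module $N$ has a semifree resolution $\eta\colon P\xrightarrow{\simeq}N$, and the functors $\Hom_R(P,-)$ and $P\otimes_R-$ preserve quasi-isomorphisms \cite[Section 6]{FHT}. By definition, $\Ext_R(N,N')=H^*(\Hom_R(P,N'))$.

From now on $M$ is as in Theorem \ref{thm:general}, of dimension $m$. Put
\[
A=C^*(M),\qquad R=C^*(M\times M).
\]
The map $\Delta^*\colon R\to A$ makes $A$ a left and a right $R$-module. Fix a semifree resolution $\eta\colon P\to A$ of the right module. Since $M\times M$ is $1$-connected and of finite type, the Eilenberg--Moore theorem applies to the square \eqref{eq:square} and reads as follows.

\begin{theorem}[{\cite[Theorem 3.2]{Smi}, \cite[Theorem 7.5]{FHT}}]\label{thm:EM}
The map
\[
\mu\colon P\otimes_RC^*(E)\to C^*(D),\qquad x\otimes c\mapsto q^*\eta(x)\cdot j^*c,
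\]
is a quasi-isomorphism.
\end{theorem}

The main example is the path fibration $p\colon M^I\to M\times M$, $p(\gamma)=(\gamma(0),\gamma(1))$, for which $D=LM$ and $q=\ev_0$.

\section{Construction of the shriek map}\label{sec:shriek}

Let $\int_M\colon A\to\K$ and $\int_{M\times M}\colon R\to\K$ be the evaluations on fundamental cycles, normalized to take the value $1$ on $\omega$ and on $\omega\times\omega$. By Poincar\'e duality, the $R$-linear chain maps
\begin{align*}
\theta_A&\colon A\to A^\vee, & \theta_A(a)(b)&=\textstyle\int_Mab,\\
\theta_R&\colon R\to R^\vee, & \theta_R(r)(t)&=\textstyle\int_{M\times M}rt
\end{align*}
are quasi-isomorphisms, of degrees $-m$ and $-2m$.

Choose a cocycle $w\in A$ representing $\omega$ and a cocycle $u\in P$ with $\eta(u)=1$. The map $w\eta\colon x\mapsto w\cdot\eta(x)$ is an $R$-linear chain map $P\to A$ of degree $m$. We first show that any such map is determined up to homotopy by its value on $u$.

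\begin{lemma}\label{lem:ext}
The map $\Ext^m_R(A,A)\to H^m(M)$, $[f]\mapsto[f(u)]$, is an isomorphism.
\end{lemma}

\begin{proof}
The map is onto, because it sends $[w\eta]$ to $\omega$. So it suffices to show that its source has dimension one. Restriction to the constant paths is a quasi-isomorphism $C^*(M^I)\to A$ of left $R$-modules. Using in turn $\theta_A$, the adjunction \eqref{eq:adj}, and Theorem \ref{thm:EM} for the path fibration, we get
\[
\Ext^m_R(A,A)\cong\Ext^0_R(A,A^\vee)\cong H^0(P\otimes_RA)^\vee\cong H^0(LM)^\vee .
\]
Finally, $LM$ is path-connected since $M$ is $1$-connected.
\end{proof}

\begin{proposition}\label{prop:shriek}
There is an $R$-linear chain map $\Delta_!\colon P\to R$ of degree $m$ such that $\Delta^*\circ\Delta_!\simeq\chi(M)\,w\eta$.
\end{proposition}

\begin{proof}
Since $\Hom_R(P,\theta_R)$ is a quasi-isomorphism, there is an $R$-linear chain map $\Delta_!\colon P\to R$ of degree $m$ with
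\[
\theta_R\circ\Delta_!\simeq(\Delta^*)^\vee\circ\theta_A\circ\eta .
\]
Evaluating on $u$, we see that the class $U=[\Delta_!(u)]$ satisfies
\begin{equation}\label{eq:diag}
\int_{M\times M}Uz=\int_M\Delta^*z\qquad\text{for all }z\in H^*(M\times M).
\end{equation}
By duality this equation determines $U$. Take homogeneous bases $(e_i)$ and $(e_i')$ of $H^*(M)$ with $\int_Me_ae_b'=\delta_{ab}$. Then
\[
U=\sum_i(-1)^{|e_i'|}\,e_i\times e_i' ,
\]
because for this class and $z=e_a'\times e_b$ both sides of \eqref{eq:diag} equal $(-1)^{|e_a||e_a'|}\delta_{ab}$. Hence $\Delta^*U=\sum_i(-1)^{|e_i'|}\omega=\chi(M)\,\omega$. Thus $\Delta^*\circ\Delta_!$ and $\chi(M)\,w\eta$ take cohomologous values on $u$, and they are homotopic by Lemma \ref{lem:ext}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:general}}

For $f\in\Hom_R(P,A)$, define
\[
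\mu_f\colon P\otimes_RC^*(E)\to C^*(D),\qquad x\otimes c\mapsto q^*f(x)\cdot j^*c .
\]
The assignment $f\mapsto\mu_f$ commutes with the differentials, so homotopic chain maps $f$ give homotopic chain maps $\mu_f$. We have
\[
\mu_{w\eta}=q^*w\cdot\mu,\qquad \mu_{\Delta^*\circ\Delta_!}=j^*\circ(\Delta_!\otimes\id).
\]
In the second equation we identify $R\otimes_RC^*(E)$ with $C^*(E)$ and use $\Delta\circ q=p\circ j$. By Theorem \ref{thm:EM}, any $\alpha\in H^*(D)$ is $[\mu(z)]$ for a cocycle $z$. Proposition \ref{prop:shriek} now gives
\[
\chi(M)\,q^*\omega\cdot\alpha=j^*\bigl[(\Delta_!\otimes\id)(z)\bigr],
\]
as required. \qed

\subsection{Proof of Theorem \ref{thm:main} (1)}

Let $\alpha\in H^n(LM)$ with $n>0$. By Theorem \ref{thm:general} for the path fibration, $\chi(M)\,\ev_0^*\omega\cdot\alpha$ is the restriction of a class in $H^{n+m}(M^I)\cong H^{n+m}(M)=0$. \qed

\subsection{Proof of Theorem \ref{thm:main} (2)}\label{sec:odd}

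We recall the standard model of a sphere space. Let $\K$ have characteristic zero, let $M$ be $k$-connected, and let $(\wedge V,d)$ be its minimal Sullivan model over $\K$, so that $V^{\le k}=0$. Put $(s^kV)^n=V^{n+k}$ and
\[
\cS^k=\wedge V\otimes\wedge s^kV,\qquad d(s^kv)=(-1)^ks^k(dv).
\]
Here $s^k$ also denotes the derivation of degree $-k$ that sends $v$ to $s^kv$ and $s^kv$ to $0$. Then the inclusion $(\wedge V,d)\to(\cS^k,d)$ is a Sullivan model of $\ev_0\colon S^kM\to M$. This is \cite{VS} for $k=1$, and in general it is Haefliger's model of a mapping space \cite{Hae} with source $S^k$. It is written out in this notation in \cite[Section 5]{Wa}.

Now let $k$ be odd. The generators $s^kv$ and $s^1v$ have the same parity, so there is an isomorphism of $\mathbb Z/2$-graded algebras
\[
\Theta\colon\cS^k\to\cS^1,\qquad \Theta(v)=v,\quad\Theta(s^kv)=s^1v .
\]
Both $s^k$ and $s^1$ are odd derivations, and $\Theta s^k=s^1\Theta$ holds on generators, hence everywhere. As $(-1)^k=-1$, it follows that $\Theta d=d\Theta$. So $\Theta$ induces an isomorphism of ungraded rings
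\[
H^*(S^kM)\cong H^*(LM)
\]
that takes $\ev_0^*\omega$ to $\ev_0^*\omega$. On a monomial with $\ell$ factors from $s^kV$, the map $\Theta$ raises the degree by $\ell(k-1)\ge0$. The isomorphism therefore carries $H^{>0}(S^kM)$ into $H^{>0}(LM)$, and case (2) follows from case (1). \qed

\section{The case of even $k$}\label{sec:even}

The proof of Theorem \ref{thm:main} is complete. We add that in case (2) the parity assumption can also be removed, whereas for even $k$ the assumption on the characteristic cannot.

\begin{proposition}
If $\K$ has characteristic zero, the conclusion of Theorem \ref{thm:main} also holds for even $k\ge2$.
\end{proposition}

\begin{proof}
Let $W_\ell$ be the fibre product of $\ell$ copies of $LM$ over $M$, with $W_0=M$. For $\ell\ge1$, let $E$ be the space of pairs $(y,\gamma)\in W_{\ell-1}\times M^I$ in which $\gamma$ starts at the common base point of the loops in $y$. Put $p(y,\gamma)=(\gamma(0),\gamma(1))$. Then $D=W_\ell$, and the projection $E\to W_{\ell-1}$ is a homotopy equivalence. By Theorem \ref{thm:general}, multiplication by $\chi(M)\,\omega$ sends $H^*(W_\ell)$ into the image of $H^*(W_{\ell-1})$.

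Tensor powers below are taken over $\wedge V$. The projection $W_\ell\to W_{\ell-1}$ is modelled by the inclusion $(\cS^1)^{\otimes(\ell-1)}\to(\cS^1)^{\otimes\ell}$ \cite[Section 15 (c)]{FHT}. The differential of $\cS^k$ preserves the word length in $s^kV$; let $N_k=\wedge V\otimes s^kV$ be the part of length one. Then $N_1^{\otimes\ell}$ is a direct summand of the $\wedge V$-module $(\cS^1)^{\otimes\ell}$, with a complement that contains $(\cS^1)^{\otimes(\ell-1)}$. Hence $\chi(M)\,\omega$ annihilates $H^*(N_1^{\otimes\ell})$.

The right $\wedge V$-linear map $s^kv\mapsto s^1v$ identifies $N_k$ with a shift of $N_1$, so $\chi(M)\,\omega$ annihilates $H^*(N_k^{\otimes\ell})$ too. By symmetrization, $\wedge V\otimes\wedge^\ell s^kV$ is a direct summand of $N_k^{\otimes\ell}$. This settles every word length $\ell\ge1$. In word length zero, $\omega\cdot H^{>0}(M)=0$ for degree reasons.
\end{proof}

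\begin{remark}
The vanishing fails for $M=S^4$, $k=2$ and $\K=\mathbb F_3$, where $\chi(M)=2\ne0$. The fibre of $\ev_0$ is $F=\Omega^2S^4\simeq\Omega S^3\times\Omega^2S^7$. In degrees at most $9$, the mod $3$ cohomology of $\Omega^2S^7$ is that of $S^5$ \cite{Ser}. In this range $H^*(F)$ is therefore the tensor product of a divided power algebra on $x$ and an exterior algebra on $y$, with $|x|=2$ and $|y|=5$. In the Wang sequence
\[
H^n(S^2M)\xrightarrow{i^*}H^n(F)\xrightarrow{\partial}H^{n-3}(F)\to H^{n+1}(S^2M),
\]
the map $\partial$ is a derivation, and the last map sends $i^*\alpha$ to $\pm\ev_0^*\omega\cdot\alpha$. Since $H^3(F)=0$, a generator of $H^6(F)=\K$ has the form $i^*\alpha$. It is not in the image of $\partial$, because $H^9(F)$ is spanned by $x^2y$ and $\partial(x^2y)=x^2\partial y\in\K x^3=0$. Thus $\ev_0^*\omega\cdot\alpha\ne0$.
\end{remark}

\end{document}
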